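# A near-sharp bound for balanced colourings of complete graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $r$-colouring of the edges of $K_n$ is balanced if every $r+1$ vertices span all $r$ colours. Affine planes give balanced colourings with $n=r^2$, and Erdős and Gyárfás conjectured that $n\le r^2$ whenever $r\ge3$. The conjecture has been verified for $r\le5$, the last case by a large computer search.

We prove that $n\le r^2+4\sqrt r$ for every $r\ge3$. The proof uses a single monochromatic $K_r$ to give every vertex a coordinate in each of the other colours. A separate short argument gives $n\le r^2+(r-3)/2$ and proves the conjecture for $r\le6$ without computation. We do not prove the conjecture for $r\ge7$.

## 1. Introduction

An *independent set* in a graph $H$ is a set of vertices spanning no edge, and a *clique* is a set of pairwise adjacent vertices. Their maximum sizes are denoted by $\alpha(H)$ and $\omega(H)$. Given a colouring of the edges of $K_n$ with colours $1,\dots,r$, we write $G_c$ for the spanning subgraph formed by colour $c$. The colouring is *balanced* if every $r+1$ vertices span edges of all $r$ colours, that is, if $\alpha(G_c)\le r$ for every $c$. Let $\beta(r)$ be the largest $n$ for which $K_n$ has a balanced $r$-colouring. Deleting a vertex keeps a colouring balanced.

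An affine plane of order $r$ has $r^2$ points and $r+1$ parallel classes, each consisting of $r$ lines. Colour each pair of points by the class of the line through it, and then merge two of the colours. Among any $r+1$ points, each class has a line containing two of them, so the colouring is balanced. Thus $\beta(r)\ge r^2$ when $r$ is a prime power. Erdős and Gyárfás [5] proposed that no further vertex can be gained.

**Conjecture 1.1.** *For every $r\ge3$ we have $\beta(r)\le r^2$.*

The pentagon and its complement show that $r=2$ must be excluded. The case $r=3$ goes back to Chung and Liu [3], and Erdős and Gyárfás [5] treated $r=3$ and $r=4$. Xia and Szeider [9] recently settled $r=5$ by a certified computer search, and they name $r=6$ as the next case.

In the notation of [4], $\beta(r)+1$ is the set-colouring Ramsey number $R(r+1;r,r-1)$. These parameters lie exactly at the Turán density, so Turán's theorem alone does not bound $n$. The average-degree form of Fajtlowicz's inequality (Lemma 2.1 below), applied to the sparsest colour, gives $\beta(r)\le r^2+r-1$. We know of no better general bound in the literature.

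### 1.1 Results

Our main theorem reduces the error term from order $r$ to order $\sqrt r$, with no assumption on the size of $r$.

**Theorem 1.2.** *For every $r\ge3$ we have $\beta(r)\le r^2+4\sqrt r$.*

For small $r$ the following bound is stronger.

**Theorem 1.3.** *For every $r\ge3$ we have $\beta(r)\le r^2+(r-3)/2$. Moreover, $\beta(r)\le r^2$ for $3\le r\le6$.*

In particular, we obtain a proof by hand of the theorem of Xia and Szeider, together with the case $r=6$ of the conjecture. For $r\ge7$ both theorems fall short of Conjecture 1.1.

Section 2 collects some inequalities. Theorem 1.3 is proved in Section 3 and Theorem 1.2 in Section 4. Throughout, $r\ge 3$. We write $e(H)$ for the number of edges of $H$ and $N[v]$ for the closed neighbourhood of $v$.

## 2. Cliques in balanced colourings

Fajtlowicz [6] proved the first lemma with the maximum degree in place of the average degree, and Kelly and Postle [7] conjectured a local version. To our recollection, the average-degree form and its proof in the style of Motzkin and Straus [8] are due to Abiad, Kumar and Pragada [1]. We include a proof for completeness.

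**Lemma 2.1.** *Let $H$ be a graph with $N\ge1$ vertices, average degree $d$ and $\omega(H)\le\omega$. Then*
$$\alpha(H)\,(d+\omega+1)\ge2N.$$

*Proof.* Let $M$ be the adjacency matrix of $H$ with every diagonal entry replaced by $\omega+1$. Let $x$ minimise $x^{T}Mx$ among the probability vectors on $V(H)$. Call the minimum $\mu$, and let $U$ be the support of $x$. The uniform vector shows that $\mu\le(d+\omega+1)/N$. By optimality, $(Mx)_v=\mu$ for every $v\in U$.

Among the maximum independent sets of $H[U]$, choose $I$ with the largest weight $x(I)$. For $i\in I$ put
$$Q_i=\{v\in U: N[v]\cap I=\{i\}\}.$$
Two non-adjacent vertices of $Q_i$ could replace $i$ in $I$, so $Q_i$ is a clique. Any one vertex $v\in Q_i$ can replace $i$, so $x_v\le x_i$. Hence $x(Q_i)\le\omega x_i$.

Every vertex of $U$ lies in at least one of the sets $N[i]$ with $i\in I$, and in at least two unless it belongs to some $Q_i$. Therefore
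$$|I|\,\mu=\sum_{i\in I}\big(x(N[i])+\omega x_i\big)\ge2-\sum_{i\in I}x(Q_i)+\omega\,x(I)\ge2 .$$
Since $|I|\le\alpha(H)$, the lemma follows. ∎

The next lemma extends the local density condition used in [9] from sets of size $r+1$ to arbitrary sets.

**Lemma 2.2.** *In a balanced $r$-colouring, every vertex set $U$ spans at least $(r-1)(|U|-r)$ non-edges of $G_c$, for each colour $c$. In particular, $\omega(G_c)\le r$, and a vertex outside an $r$-clique of $G_c$ has at most one $G_c$-neighbour in that clique.*

*Proof.* Let $f\ne c$. Deleting one end of every edge of colour $f$ inside $U$ leaves an independent set of $G_f$, which has at most $r$ vertices. So $U$ spans at least $|U|-r$ edges of colour $f$. Now sum over $f$. The last two assertions follow from the case $|U|=r+1$. ∎

**Lemma 2.3.** *In a balanced $r$-colouring, let $P$ and $P'$ be disjoint cliques of $G_c$ of sizes $r-t$ and $r-t'$. Then at most $r+tt'$ edges of $G_c$ join $P$ to $P'$.*

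*Proof.* By Lemma 2.2 we have $t,t'\ge0$. Applying the same lemma to $P\cup P'$, the number of such edges is at most
$$(r-t)(r-t')-(r-1)(r-t-t')=r-t-t'+tt'\le r+tt' . \qquad ∎$$

**Lemma 2.4.** *If $n\ge r^2$, then every balanced $r$-colouring of $K_n$ contains a monochromatic $K_r$.*

*Proof.* The sparsest colour class has average degree at most $(n-1)/r$. If it contains no $K_r$, then Lemma 2.1 gives $r\big((n-1)/r+r\big)\ge2n$, so $n\le r^2-1$. ∎

## 3. A linear error term

In this section we prove Theorem 1.3. We pass to a set of vertices on which the sparsest colour has no $K_r$ and has small independence number. On this set all the other colours have small cliques, so Lemma 2.1 can be applied to every colour.

**Lemma 3.1.** *Suppose that $K_{r^2+s}$ has a balanced $r$-colouring, where $1\le s\le r$. Put $\sigma=\max\{1,s-1\}$. Then $r\ge2\sigma+5$.*

*Proof.* Write $n=r^2+s$. Let $G$ be the sparsest colour class, so that
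$$2e(G)\le\frac{n(n-1)}r=r^3+(2s-1)r+\frac{s(s-1)}r. \tag{1}$$
Put $h=r+s-\sigma$. Thus $h=r$ if $s=1$, and $h=r+1$ otherwise. Let $v$ be a vertex of minimum degree $d$ in $G$.

We claim that $d+1\le h$. The average degree of $G$ is at most $r+(s-1)/r<r+1$, so $d\le r$. This proves the claim when $s\ge2$. If $s=1$ and $d=r$, then $G$ is $r$-regular. As $r\ge3$ and $G$ has no $K_{r+1}$, Brooks' theorem [2] shows that $G$ is $r$-colourable. Then $G$ has an independent set of size $r+1$, a contradiction.

Delete $N[v]$. This removes at least $\binom{d+1}2$ edges and leaves a graph with independence number at most $r-1$. Any such graph on more than $r(r-1)$ vertices has a vertex of degree at least $r$, since otherwise it is $r$-colourable. Delete such vertices one at a time until $h$ vertices have been removed in all. The remaining graph has $(r-1)r+\sigma$ vertices, and the number of edges removed is at least
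$$\binom{d+1}2+(h-d-1)r\ \ge\ \binom h2=\binom r2+r(s-\sigma).$$

Next, suppose that the current graph has $kr+\sigma$ vertices and independence number at most $k\le r-1$, and that it contains an $r$-clique $C$. By Lemma 2.2, an independent set of size $k$ outside $C$ could be extended by a vertex of $C$. So deleting $C$ leaves a graph with independence number at most $k-1$, and it removes at least $\binom r2$ edges.

Repeat this step while possible. Since $\sigma\ge1$, we end with an integer $1\le k\le r-1$ and a set $W$ of $N=kr+\sigma$ vertices such that
$$\alpha(G[W])\le k,\qquad \omega(G[W])\le r-1 .$$
Subtracting the deleted edges from (1) gives
$$2e(G[W])\le kr(r-1)+r^2+(2\sigma-1)r+\frac{s(s-1)}r. \tag{2}$$

By Lemma 2.1, the average degree of $G[W]$ is at least $r+2\sigma/k$. Hence
$$2e(G[W])\ge kr^2+3\sigma r+\frac{2\sigma^2}k .$$
We have $s(s-1)\le2\sigma^2$ and $k<r$, so comparison with (2) yields $k+\sigma+1<r$. That is,
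$$k\le r-\sigma-2. \tag{3}$$

A clique of any other colour is independent in $G$. So on $W$, each of the other $r-1$ colours has clique number at most $k$ and independence number at most $r$. By Lemma 2.1, each has average degree at least $k-1+2\sigma/r$ on $W$. The average degrees of all the colours on $W$ add up to $N-1$, so
$$kr+\sigma-1\ \ge\ r+\frac{2\sigma}k+(r-1)\Big(k-1+\frac{2\sigma}r\Big).$$
This rearranges to $k\ge\sigma+2+2\sigma(1/k-1/r)$. Hence $k\ge\sigma+3$, and (3) completes the proof. ∎

*Proof of Theorem 1.3.* Taking $s=1$ in Lemma 3.1 shows that $\beta(r)>r^2$ forces $r\ge7$.

If $\beta(r)>r^2+(r-3)/2$, then we may take $s=\lfloor(r-1)/2\rfloor$. The lemma gives $r\ge2s+3\ge r+1$, which is impossible. ∎

## 4. Coordinates from one clique

This section is devoted to Theorem 1.2. For $r\le64$ it follows from Theorem 1.3. So let $r\ge65$, and suppose that $K_n$ has a balanced $r$-colouring, where
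$$n=r^2+s,\qquad s=\lfloor4\sqrt r\rfloor+1\le r-2 .$$

By Lemma 2.4 we may assume that $G_r$ contains a clique $K$ of size $r$. Let $c<r$ be a colour.

- For $v\notin K$, let $J_c(v)$ be the set of $G_c$-neighbours of $v$ in $K$.
- For $v\in K$, let $J_c(v)=\{v\}$.
- For a vertex set $S$, let $J_c(S)=\bigcup_{v\in S}J_c(v)$.

Define
$$Z_c=\{v:|J_c(v)|=2\},\qquad P_{c,j}=\{v:J_c(v)=\{j\}\}\quad(j\in K).$$
The next lemma shows that each vertex has a well-defined coordinate in $K$ in all but at most one of the colours $1,\dots,r-1$.

**Lemma 4.1.** *The following hold for every colour $c<r$.*

1. *Every vertex $v$ satisfies $1\le|J_c(v)|\le2$, and the sets $Z_1,\dots,Z_{r-1}$ are pairwise disjoint.*
2. *Every independent set $S$ of $G_c$ satisfies $|J_c(S)|\ge|S|$.*
3. *Each $P_{c,j}$ is a clique of $G_c$.*

*Proof.* Let $v\notin K$. The set $K\cup\{v\}$ spans all the colours, so each of the colours $1,\dots,r-1$ appears on the $r$ edges from $v$ to $K$. Only one edge is left over, which proves (1).

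For (2), the sets $S$ and $K\setminus J_c(S)$ are disjoint and their union is independent in $G_c$. Thus $|S|+r-|J_c(S)|\le r$.

Part (3) is the case $|S|=2$ of (2). ∎

The sets $Z_c$ are disjoint from $K$, so one of them has at most $\lfloor(n-r)/(r-1)\rfloor=r$ vertices. We may assume that this is $Z_1$. From now on write
$$G=G_1,\quad J=J_1,\quad Z=Z_1,\quad P_j=P_{1,j},\quad t_j=r-|P_j| ,$$
and let adjacency refer to $G$. By Lemma 2.2 we have $t_j\ge0$. The sets $P_j$ and $Z$ partition the vertex set, so
$$|Z|\le r,\qquad s=|Z|-\sum_{j\in K}t_j. \tag{4}$$

We think of $t_j$ as the number of vacant places in $P_j$. By (4), it is enough to distribute the vertices of $Z$ among the cliques so that the total overflow is small. Each of the remaining colours will provide such a distribution.

### 4.1 Lines and pieces

For $f\in\{2,\dots,r-1\}$, call the $r$ sets $P_{f,i}$ with $i\in K$ the *$f$-lines*. They partition the complement of $Z_f$, so every vertex of $Z$ lies on exactly one $f$-line. Every line is independent in $G$. Two vertices lie on at most one common line, since the colour of the edge between them determines $f$.

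For a line $\lambda$, form a multigraph on $K$ with one edge $J(v)$ for each $v\in\lambda$. This edge is a loop if $v\notin Z$. Consider a component with at least one edge that is not a loop. The set $S\subseteq\lambda$ of vertices corresponding to the edges of this component is called a *piece* of $\lambda$.

Write $z(S)=|S\cap Z|$. Lemma 4.1(2) and the connectedness of the component give
$$z(S)\le|S|\le|J(S)|\le z(S)+1. \tag{5}$$
So either $|S|=|J(S)|$, or $S\subseteq Z$ and the component is a tree. For $j\in J(S)$, let $L_j(S)$ be the set of vertices of $P_j\setminus S$ that have no neighbour in $S$.

**Lemma 4.2.** *Let $S$ be a piece of a line $\lambda$. There is a set $\Phi(S)\subseteq J(S)$ of size $z(S)$ such that every $j\in\Phi(S)$ satisfies*
$$P_j\cap\lambda=\emptyset\qquad\text{and}\qquad|L_j(S)|\le t_j+\sqrt r .$$

*Proof.* Suppose first that $|S|=|J(S)|$. The vertices of $S\setminus Z$ give loops at distinct elements of $J(S)$. Let $\Phi(S)$ consist of the elements of $J(S)$ without a loop. There are $z(S)$ of these, and $P_j\cap\lambda=\emptyset$ for each of them. If $w\in L_j(S)$, then $S\cup\{w\}$ contradicts Lemma 4.1(2). Thus $L_j(S)=\emptyset$.

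Now suppose that the component is a tree. It has no loops, so $P_j\cap\lambda=\emptyset$ for all $j\in J(S)$. Choose $l\in J(S)$ maximising $|L_l(S)|-t_l$, and put $\Phi(S)=J(S)\setminus\{l\}$.

Let $j\in\Phi(S)$. Every $w\in L_j(S)$ is adjacent to every $w'\in L_l(S)$, as otherwise $S\cup\{w,w'\}$ contradicts Lemma 4.1(2). If $|L_j(S)|>t_j+\sqrt r$, then also $|L_l(S)|>t_l+\sqrt r$. In that case more than $r+t_jt_l$ edges join $P_j$ to $P_l$, contrary to Lemma 2.3. ∎

Fix such a set $\Phi(S)$ for every piece of every line. Let $\mathcal S_j(f)$ be the family of pieces $S$ of $f$-lines with $j\in\Phi(S)$. Different pieces of one line have disjoint sets $J(S)$. Hence the members of $\mathcal S_j(f)$ lie on different $f$-lines, and they are disjoint from each other and from $P_j$.

Choose $f$ uniformly at random from $\{2,\dots,r-1\}$, and define
$$u_j=\mathbb E\,|\mathcal S_j(f)|,\qquad m_j=\mathbb E\sum_{S\in\mathcal S_j(f)}|S| .$$
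Clearly $u_j\le m_j$.

**Lemma 4.3.** *We have $\sum_ju_j=|Z|$ and $\sum_jm_j\le3r+2$.*

*Proof.* For fixed $f$, the numbers $z(S)$ over all pieces of $f$-lines add up to $|Z|$. This gives the first assertion.

By (5), a piece $S$ contributes
$$z(S)|S|\le2z(S)+2\binom{z(S)}2$$
to the total size of the members of the families $\mathcal S_j(f)$, $j\in K$. Each pair of vertices of $Z$ lies on at most one line. Averaging over the $r-2$ values of $f$, we obtain
$$\sum_jm_j\le2|Z|+\frac{|Z|(|Z|-1)}{r-2}\le2r+\frac{r(r-1)}{r-2}\le3r+2 . \qquad ∎$$

### 4.2 Two bounds on the overflow

By (4) and Lemma 4.3,
$$s=\sum_{j\in K}(u_j-t_j). \tag{6}$$
We estimate each summand in two ways. The first estimate does not depend on the number of pieces involved.

**Lemma 4.4.** *For every $j\in K$ we have $u_j-t_j\le\dfrac{r-1}{r-2}$.*

*Proof.* A line is independent in $G$, so it contains at most one vertex of the clique $P_j$. Hence exactly $|P_j\setminus Z_f|$ of the $r$ different $f$-lines meet $P_j$. The members of $\mathcal S_j(f)$ lie on different $f$-lines that miss $P_j$. Therefore
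$$|\mathcal S_j(f)|\le t_j+|P_j\cap Z_f| .$$
The sets $Z_f$ are pairwise disjoint and none of them contains the vertex $j\in P_j$. So $\sum_f|P_j\cap Z_f|\le r-1$, and averaging over $f$ finishes the proof. ∎

The second estimate is stronger when $m_j$ is small.

**Lemma 4.5.** *For every $j\in K$ we have*
$$(r-1)(u_j-t_j)\le\tfrac12m_j^2+u_jt_j+u_j\sqrt r+(m_j-u_j).$$

*Proof.* For $v\notin P_j$, let $a(v)$ be the number of non-neighbours of $v$ in $P_j$. Let $y(v)$ be the probability that $v$ lies in a member of $\mathcal S_j(f)$. These members are disjoint, so $\sum_vy(v)=m_j$.

Let $S\in\mathcal S_j(f)$. Every vertex of $P_j\setminus L_j(S)$ has a neighbour in $S$. By Lemma 4.2,
$$\sum_{v\in S}a(v)\le(|S|-1)|P_j|+|L_j(S)|\le(|S|-1)r+t_j+\sqrt r .$$
Summing over $S$ and averaging over $f$ gives
$$\sum_vy(v)a(v)\le(m_j-u_j)r+u_j(t_j+\sqrt r). \tag{7}$$

Now form a random set $T$ by including each $v\notin P_j$ independently with probability $y(v)$. Lemma 2.2, applied to $P_j\cup T$, shows that
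$$(r-1)(|T|-t_j)\le\sum_{v\in T}a(v)+\binom{|T|}2 .$$
By independence, $\mathbb E\binom{|T|}2\le m_j^2/2$. Taking expectations and using (7), we get
$$(r-1)(m_j-t_j)\le(m_j-u_j)r+u_j(t_j+\sqrt r)+\tfrac12m_j^2 .$$
Subtracting $(r-1)(m_j-u_j)$ from both sides gives the lemma. ∎

It remains to combine the two estimates.

*Proof of Theorem 1.2.* Put
$$A_j=\tfrac12m_j^2+u_j^2,\qquad B_j=\frac{m_j+(\sqrt r-1)u_j}{r-1}.$$
If $u_j>t_j$, then Lemmas 4.4 and 4.5 give
$$u_j-t_j\le B_j+\min\Big\{\frac{r-1}{r-2},\ \frac{A_j}{r-1}\Big\}\le B_j+\sqrt{\frac{A_j}{r-2}} ,$$
because the minimum of two non-negative numbers is at most their geometric mean. The final bound is trivially true if $u_j\le t_j$.

Since $m_j\ge u_j$, squaring both sides shows that $\sqrt{A_j}\le m_j/\sqrt2+0.52\,u_j$. By (6), Lemma 4.3 and $|Z|\le r$, it follows that
$$s\le\frac{3r+2}{r-1}+\frac r{\sqrt r+1}+\frac{(3r+2)/\sqrt2+0.52\,r}{\sqrt{r-2}} .$$
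For $r\ge65$, the first two terms add up to
$$\sqrt r+2+\frac5{r-1}+\frac1{\sqrt r+1}<\sqrt r+2.2,$$
and the third term is less than $2.71\sqrt r$. Thus
$$s<3.71\sqrt r+2.2<4\sqrt r ,$$
which contradicts the choice of $s$. ∎

## 5. Concluding remarks

**1. The remaining error.** The estimate in Section 4 is largest when about $\sqrt r$ of the cliques $P_j$ each receive about $\sqrt r$ vertices of $Z$. Lemmas 4.4 and 4.5 then allow each of them to overflow by about one vertex. The proof discards the negative terms in (6), and it never uses the fact that one vertex of $Z$ may take up room in several cliques. We have not been able to turn this extra information into a proof of Conjecture 1.1.

**Problem 5.1.** *Decide whether $K_{50}$ has a balanced $7$-colouring.*

By Theorem 1.3, we have $49\le\beta(7)\le51$.

**2. Orders without a plane.** When $r$ is a prime power, Theorem 1.2 determines $\beta(r)$ up to an additive error of $4\sqrt r$. For other values of $r$ the affine construction is not known to be available. Theorem 1.3 gives $\beta(6)\le36$, and the following question of Xia and Szeider [9] remains open.

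**Problem 5.2.** *Does $K_{36}$ have a balanced $6$-colouring?*
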